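\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\Dia}{\diamondsuit}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Int}{int}

\title{Modal Translations of Fundamental Logic by Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holliday and Massas proved that the G\"odel-McKinsey-Tarski (GMT) translation embeds fundamental logic into orthological $\mathsf{S4}$, and that the Goldblatt translation embeds it into intuitionistic $\mathsf{KTB}$. We give simpler proofs of both theorems from one construction. Adjoining to a fundamental lattice a formal orthocomplement for each element already yields an ortholattice with an interior operator, whose open elements form the original lattice. The nonzero elements of this ortholattice carry a model of intuitionistic $\mathsf{KTB}$. No representation theorem is needed, and the argument covers first-order logic. We also shorten the first-order proof of their third theorem, which embeds intuitionistic logic into a modal extension of fundamental logic. Finally, we answer their question of whether the first two theorems extend to all superfundamental logics.
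\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Modal operators have long been used to explain one logic in terms of another. By the work of \citet{Godel1933} and \citet{McKinsey1948}, intuitionistic logic can be read as a fragment of $\mathsf{S4}$, and by that of \citet{Goldblatt1974}, orthologic can be read as a fragment of $\mathsf{KTB}$. \emph{Fundamental logic} \citep{Holliday2023} is a common weakening of orthologic and $\to$-free intuitionistic logic, with neither double negation elimination nor distributivity. \citet{HM2026} carried the two translations over to this setting. In their terminology, a translation is \emph{faithful} if it preserves derivability and \emph{full} if it reflects derivability. Their main results are as follows.

\begin{theorem}\label{T1}
The GMT translation $\mu$ of fundamental logic into $\mathsf{OS4}$, the orthological version of $\mathsf{S4}$, is full and faithful.
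\end{theorem}

\begin{theorem}\label{T2}
The Goldblatt translation $\gamma$ of fundamental logic into $\mathsf{FSTB}$, the Fischer Servi version of $\mathsf{KTB}$, is full and faithful.
\end{theorem}

\begin{theorem}\label{T3}
The GMT translation $\mu$ of $\to$-free intuitionistic logic into $\mathsf{FN4}$, a modal extension of fundamental logic, is full and faithful.
\end{theorem}

\noindent They extend all three theorems to first-order logic, and the third to a language with a conditional. We prove the theorems together with these extensions.

The difficulty lies in the fullness claims of Theorems~\ref{T1} and~\ref{T2}. As in McKinsey and Tarski's proof, one must embed an algebra $L$ of the source logic into an algebra of the target logic. Holliday and Massas first represent $L$ by a relational frame of filter-ideal pairs. They introduce two classes of frames, the \emph{balanced} and the \emph{strongly factoring} frames, construct modal companions for each class, and compare the algebras of a frame and its companion. They then show that the frame representing $L$ belongs to both classes. For first-order logic they repeat the last step with a second representation. Theirs are the only proofs we know of.\footnote{They report that Zhicheng Chen has extended Theorems~\ref{T1} and~\ref{T2} to a language with a preconditional. We have not seen that work and do not consider that language.}

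We instead write down the target algebras directly. Take a copy $\{a^+\mid a\in L\}$ of $L$ and an inverted copy $\{a^-\mid a\in L\}$, identify their tops and their bottoms, and put $a^+$ below $b^-$ when $a\leq\neg b$. Let orthocomplementation exchange $a^+$ and $a^-$, and set
\[\Box a^+=a^+,\qquad \Box a^-=(\neg a)^+.\]
This is already an algebra for $\mathsf{OS4}$, and it proves Theorem~\ref{T1}. For Theorem~\ref{T2}, we use the sets of nonzero elements of this algebra that either contain the top or lie inside the first copy of $L$.

The ingredients have precedents. The closest is the frame of \citet[Thm.~4.24.4]{Holliday2023}, which Holliday and Massas use for their first-order results. Its states $(a,\neg a)$ and $(1,b)$ correspond to our nonzero elements $a^+$ and $b^-$. Our observation is that these states, with a zero added, themselves form the required ortholattice. The state $(1,0)$, which Holliday and Massas use as a witness for strong factoring, also has a special role in our Section~\ref{KTB}. Gluing a lattice to its dual at the bounds is a folklore way to obtain an ortholattice, and the product of a lattice with its dual, in which we carry out the gluing, is familiar from \citealt{Kalman1958}. The use of non-orthogonality as an accessibility relation comes from \citealt{Goldblatt1974} (cf.\ \citealt{MacLaren1964}). The faithfulness arguments are the usual ones.

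Section~\ref{Prelim} fixes the logics and their algebras. Sections~\ref{OS4}, \ref{KTB}, and~\ref{FN4} treat the three theorems in turn. Section~\ref{Further} applies the construction to Question~1 of \citealt{HM2026}, and Section~\ref{Concl} concludes.

\section{Preliminaries}\label{Prelim}

\subsection{Logics}

Formulas of $\mathcal{L}$ are built from propositional variables and $\top$ by $\wedge$, $\vee$, and $\neg$, and $\bot$ abbreviates $\neg\top$. Like \citet{Goldblatt1974} and \citet[\S~2]{Holliday2023}, we present a logic as the least binary relation $\vdash$ on formulas that is closed under certain rules. Holliday and Massas use Fitch-style proofs for the logics other than $\mathsf{FSTB}$. The routine check that the presentations agree is in Appendix~\ref{App}.

\begin{definition}
\emph{Fundamental logic} $\mathsf{F}$ has the following \emph{lattice rules}:
\begin{itemize}
\item $\vdash$ is reflexive and transitive, and $\phi\vdash\top$;
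\item $\chi\vdash\phi\wedge\psi$ iff $\chi\vdash\phi$ and $\chi\vdash\psi$;
\item $\phi\vee\psi\vdash\chi$ iff $\phi\vdash\chi$ and $\psi\vdash\chi$.
\end{itemize}
Its only other rules are the two \emph{negation rules}:
\[\text{(N1)}\quad\text{if }\phi\vdash\neg\psi,\text{ then }\psi\vdash\neg\phi;\qquad\qquad\text{(N2)}\quad\phi\wedge\neg\phi\vdash\psi.\]
\end{definition}

\begin{definition}
In the language with $\Box$, the \emph{$\mathsf{S4}$ rules} are monotonicity (if $\phi\vdash\psi$, then $\Box\phi\vdash\Box\psi$) and
\[\top\vdash\Box\top,\qquad\Box\phi\wedge\Box\psi\vdash\Box(\phi\wedge\psi),\qquad\Box\phi\vdash\phi,\qquad\Box\phi\vdash\Box\Box\phi.\]
The logic $\mathsf{OS4}$ has the rules of $\mathsf{F}$, the $\mathsf{S4}$ rules, and $\neg\neg\phi\vdash\phi$.
\end{definition}

The next logic is that of \citet{FischerServi1984} with the $\mathsf{T}$ and $\mathsf{B}$ axioms added.

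\begin{definition}
The logic $\mathsf{FSTB}$ extends intuitionistic propositional logic, including $\to$, with operators $\Box$ and $\Dia$, the monotonicity rule for each, and the following axioms:
\begin{gather*}
\top\vdash\Box\top,\quad\Box\phi\wedge\Box\psi\vdash\Box(\phi\wedge\psi),\quad\Dia\bot\vdash\bot,\quad\Dia(\phi\vee\psi)\vdash\Dia\phi\vee\Dia\psi;\tag{K}\\
\Dia(\phi\to\psi)\vdash\Box\phi\to\Dia\psi,\qquad\Dia\phi\to\Box\psi\vdash\Box(\phi\to\psi);\tag{FS}\\
\Box\phi\vdash\phi,\qquad\phi\vdash\Dia\phi;\tag{T}\\
\Dia\Box\phi\vdash\phi,\qquad\phi\vdash\Box\Dia\phi.\tag{B}
\end{gather*}
\end{definition}

\subsection{Algebras}

\begin{definition}
A \emph{fundamental lattice} is a bounded lattice $L$, with $0\neq1$, carrying an operation $\neg$ such that $a\wedge\neg a=0$, and $a\leq\neg b$ implies $b\leq\neg a$.
\end{definition}

\noindent It follows that $\neg1=0$ and $\neg0=1$. Moreover, $\neg$ is antitone: if $a\leq b$, then $a\leq b\leq\neg\neg b$, so $\neg b\leq\neg a$.

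\begin{definition}
An \emph{ortholattice} is a bounded lattice with an antitone involution $x\mapsto x^\perp$, interpreting negation, such that $x\wedge x^\perp=0$. An \emph{$\mathbf{OS4}$-lattice} is an ortholattice with an operation $\Box$ that preserves finite meets (including $1$) and satisfies $\Box\Box x=\Box x\leq x$. An \emph{$\mathbf{FSTB}$-lattice} is a Heyting algebra with monotone operations $\Box$ and $\Dia$ satisfying (K), (FS), (T), and (B), with $\leq$ in place of $\vdash$.
\end{definition}

We use the same letter for a valuation and its extension to all formulas. A valuation $\theta$ \emph{refutes} $\phi\vdash\psi$ if $\theta(\phi)\nleq\theta(\psi)$. Each of the three logics is sound for its algebras, since each rule states a property of their order. Conversely, if $\phi\nvdash_{\mathsf{F}}\psi$, then the formulas modulo interderivability form a fundamental lattice, the Lindenbaum algebra, whose canonical valuation refutes $\phi\vdash\psi$.

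\section{The GMT Translation into Ortho-\textsf{S4}}\label{OS4}

Our first task is to realize a given fundamental lattice as the lattice of $\Box$-fixpoints of an $\mathbf{OS4}$-lattice. Each element must acquire an orthocomplement, and we will see that nothing else needs to be added.

\subsection{From Fundamental Lattices to \textbf{OS4}-Lattices}

Fix a fundamental lattice $L$. Order $L\times L$ by setting $(a,b)\leq(c,d)$ iff $a\leq c$ and $d\leq b$. This gives a lattice with bottom $\zero=(0,1)$, top $\one=(1,0)$, and meets $(a,b)\wedge(c,d)=(a\wedge c,b\vee d)$. Let $\pi$ be the projection to the first coordinate.

\begin{definition}
For $a\in L$, let
\[a^+=\begin{cases}(a,1)&\text{if }a\neq1,\\(1,0)&\text{if }a=1,\end{cases}\qquad\qquad a^-=(\neg a,a).\]
The \emph{double} of $L$ is the subposet $M=\{a^+,a^-\mid a\in L\}$ of $L\times L$, with the operations
\[(a^+)^\perp=a^-,\qquad(a^-)^\perp=a^+,\qquad\Box x=\pi(x)^+.\]
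\end{definition}

\noindent The maps $a\mapsto a^+$ and $a\mapsto a^-$ are injective, and their ranges meet only in $0^+=1^-=\zero$ and $1^+=0^-=\one$. Hence $\perp$ is a well-defined involution.

\begin{lemma}\label{Order}
For all $a,b\in L$ and $x\in M$:
\begin{enumerate}
\item $a^+\leq x$ iff $a\leq\pi(x)$;
\item $a^+\leq b^+$ iff $a\leq b$ iff $b^-\leq a^-$;
\item $a^+\leq b^-$ iff $a\leq\neg b$;
\item $a^-\leq b^+$ iff $a=1$ or $b=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is immediate if $a\neq1$. If $a=1$, it says that $\one$ is the only element of $M$ with first coordinate $1$. This holds because $\neg b=1$ implies $b=b\wedge\neg b=0$. Parts 2 and 3 follow from part 1 and the antitonicity of $\neg$. For part 4, if $a^-\leq b^+$ and $b\neq1$, then comparing second coordinates gives $a=1$. The converse holds since $1^-=\zero$ and $1^+=\one$.
\end{proof}

The following is the embedding theorem of \citealt[\S\S~3.4--3.5]{HM2026}, with an explicit target.

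\begin{theorem}\label{Emb1}
The double $M$ is an $\mathbf{OS4}$-lattice, which is complete if $L$ is. The map $a\mapsto a^+$ is an order embedding that preserves all existing meets and joins, and
\[\Box a^+=a^+,\qquad\Box\big((a^+)^\perp\big)=(\neg a)^+.\]
\end{theorem}

\begin{proof}
We first show that $M$ is closed under finite meets in $L\times L$, and under all meets if $L$ is complete. If a family in $M$ has a member $a^+$ with $a\neq1$, then its meet is $(c,1)=c^+$ for some $c\leq a$. Otherwise, as $1^+=0^-$, the family has the form $(b_i^-)_i$. Let $b=\bigvee_ib_i$. For any $c$,
\[c\leq\neg b\iff b\leq\neg c\iff b_i\leq\neg c\text{ for all }i\iff c\leq\neg b_i\text{ for all }i.\]
Thus $\bigwedge_i\neg b_i=\neg b$, and the meet of the family is $b^-$.

The involution $\perp$ is antitone by Lemma~\ref{Order}.2--4, since the conditions in parts 3 and 4 are symmetric in $a$ and $b$. So $M$ also has the corresponding joins. We have $a^+\wedge a^-=(a\wedge\neg a,1)=\zero$ for every $a$, so $M$ is an ortholattice.

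The map $a\mapsto a^+$ is an order embedding by Lemma~\ref{Order}.2. It preserves existing joins because it is left adjoint to $\pi$, by Lemma~\ref{Order}.1. It preserves existing meets because, if $a=\bigwedge_ia_i$, then $a^+$ is the meet of the $a_i^+$ already in $L\times L$.

Finally, $\Box$ preserves finite meets, since $\pi$ and $a\mapsto a^+$ do. Lemma~\ref{Order}.1 gives $\Box x\leq x$. The displayed equations hold by definition, and the first gives $\Box\Box x=\Box x$.
\end{proof}

\begin{example}
If $L$ has $n$ elements, then $M$ has $2n-2$. The double of the chain $0<a<1$ is the four-element Boolean algebra, with $\Box a^+=a^+$ and $\Box a^-=\zero$. The double of the Boolean algebra with two atoms $a,b$ is a hexagon, with $a^+<b^-$ and $b^+<a^-$.
\end{example}

\subsection{Translating Fundamental Logic into \textsf{OS4}}

The GMT translation is given by $\mu(\top)=\top$, $\mu(p)=\Box p$, and
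\[\mu(\phi\wedge\psi)=\mu(\phi)\wedge\mu(\psi),\qquad\mu(\phi\vee\psi)=\mu(\phi)\vee\mu(\psi),\qquad\mu(\neg\phi)=\Box\neg\mu(\phi).\]
Call a formula $\alpha$ \emph{open} if $\alpha\vdash\Box\alpha$. By the $\mathsf{S4}$ rules,
\begin{equation}\label{open}
\text{if $\alpha$ is open, then }\ \alpha\vdash\Box\beta\iff\alpha\vdash\beta.
\end{equation}

\begin{lemma}\label{Faith1}
In any logic with the rules of $\mathsf{F}$ and the $\mathsf{S4}$ rules, each $\mu(\phi)$ is open, and the $\mu$-translation of each rule of $\mathsf{F}$ holds.
\end{lemma}

\begin{proof}
Boxed formulas and $\top$ are open. If $\alpha$ and $\beta$ are open, then $\alpha\wedge\beta\vdash\Box\alpha\wedge\Box\beta\vdash\Box(\alpha\wedge\beta)$, and each of $\alpha,\beta$ entails $\Box(\alpha\vee\beta)$ by (\ref{open}). So each $\mu(\phi)$ is open. The lattice rules translate to instances of themselves. The translation of (N1) follows from (N1) and (\ref{open}), and that of (N2) from (N2) and $\Box\neg\alpha\vdash\neg\alpha$.
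\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Faithfulness follows from Lemma~\ref{Faith1}. For fullness, suppose $\phi\nvdash_{\mathsf{F}}\psi$, and take a refuting valuation $\theta$ in a fundamental lattice $L$. Define a valuation in the double of $L$ by $\theta'(p)=\theta(p)^+$. By Theorem~\ref{Emb1} and induction, $\theta'(\mu(\chi))=\theta(\chi)^+$ for every $\chi$. Hence $\theta'$ refutes $\mu(\phi)\vdash\mu(\psi)$, and $\mu(\phi)\nvdash_{\mathsf{OS4}}\mu(\psi)$ by soundness.
\end{proof}

\subsection{First-Order Extension}\label{FO1}

In a first-order language without identity, $\mathsf{QF}$, $\mathsf{QOS4}$, and $\mathsf{QFSTB}$ add the following \emph{quantifier rules} to $\mathsf{F}$, $\mathsf{OS4}$, and $\mathsf{FSTB}$. Here $t$ is substitutable for $v$ in $\phi$, and $v$ is not free in $\chi$.
\begin{itemize}
\item $\forall v\phi\vdash\phi^v_t$, and if $\chi\vdash\phi$, then $\chi\vdash\forall v\phi$;
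\item $\phi^v_t\vdash\exists v\phi$, and if $\phi\vdash\chi$, then $\exists v\phi\vdash\chi$.
\end{itemize}
A \emph{model} over a complete algebra $A$ has a nonempty domain $D$, interprets terms in $D$ as usual, and interprets $n$-ary predicates by maps $D^n\to A$. The quantifiers are interpreted by meets and joins indexed by $D$, so their rules are sound. The next lemma is known \citep[\S~5]{Holliday2023}, but we include a direct proof.

\begin{lemma}\label{QComp}
If $\phi\nvdash_{\mathsf{QF}}\psi$, then $\phi\vdash\psi$ is refuted, under some assignment, in a model over a complete fundamental lattice.
\end{lemma}

\begin{proof}
Let $L_0$ be the Lindenbaum algebra. By the quantifier rules, applied with a fresh variable, alphabetic variants are interderivable, and the classes of $\forall v\chi$ and $\exists v\chi$ are the meet and the join of the classes of the instances $\chi^v_t$.

Let $L$ be the completion of \citet{MacNeille1937}, the lattice of all intersections of principal ideals of $L_0$. The embedding $a\mapsto{\downarrow}a$ preserves all existing meets and joins. For $I\in L$, put $\neg I=\bigcap_{a\in I}{\downarrow}\neg a$. Then $I\subseteq\neg J$ says that $a\leq\neg b$ for all $a\in I$ and $b\in J$, which is symmetric in $I$ and $J$. Also $I\cap\neg I=\{0\}$ and $\neg{\downarrow}a={\downarrow}\neg a$. So $L$ is a complete fundamental lattice extending $L_0$.

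Take the terms as the domain and give each atomic formula its own class as value. By induction, the value of a formula under an assignment is the class of the corresponding substitution instance. The identity assignment therefore refutes $\phi\vdash\psi$.
\end{proof}

Extend $\mu$ by boxing atomic formulas and setting $\mu(\forall v\phi)=\Box\forall v\,\mu(\phi)$ and $\mu(\exists v\phi)=\exists v\,\mu(\phi)$. The translation preserves free variables and commutes with substitution of terms.

\begin{theorem}\label{Q1}
$\phi\vdash_{\mathsf{QF}}\psi$ iff $\mu(\phi)\vdash_{\mathsf{QOS4}}\mu(\psi)$.
\end{theorem}

\begin{proof}
If $\alpha$ is open, then $\alpha\vdash\Box\exists v\alpha$ by (\ref{open}), so $\exists v\alpha$ is open. Thus all translations are still open. The rules for $\exists$ translate to instances of themselves, and the translated rules for $\forall$ follow from the original ones by $\Box\beta\vdash\beta$ and (\ref{open}). This extends Lemma~\ref{Faith1} to $\mathsf{QF}$ and gives faithfulness.

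For fullness, take the model over $L$ from Lemma~\ref{QComp} and compose its predicates with $a\mapsto a^+$. The double is complete and this map preserves all meets and joins, so the induction in the proof of Theorem~\ref{T1} extends to the quantifiers.
\end{proof}

\section{The Goldblatt Translation into Intuitionistic \textsf{KTB}}\label{KTB}

Non-orthogonality is a reflexive and symmetric relation on the nonzero elements of the double, so their powerset is an algebra for classical $\mathsf{KTB}$. In that algebra, $\Box\neg$ computes the orthocomplement $a^-$ of $a^+$. We need $(\neg a)^+$ instead, and we obtain it by passing to the open sets of a suitable topology.

\subsection{From the Double to an \textbf{FSTB}-Lattice}

Let $M$ be the double of a fundamental lattice $L$. Put
\[X=M\setminus\{\zero\},\qquad P=\{a^+\mid0\neq a\neq1\},\qquad[m]=\{x\in X\mid x\leq m\}\quad\text{for }m\in M.\]
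For $x,y\in X$, write $xRy$ if $x\nleq y^\perp$. Since $M$ is an ortholattice, $R$ is reflexive and symmetric, and $\one Ry$ for every $y\in X$.

\begin{definition}
Let $H=\{U\subseteq X\mid\one\in U\text{ or }U\subseteq P\}$. For any $U\subseteq X$, let $\Int U$ be the largest member of $H$ contained in $U$, which is $U$ if $\one\in U$ and $U\cap P$ otherwise. Define
\[\Dia U=\{x\in X\mid xRy\text{ for some }y\in U\},\qquad\Box U=\Int\big(X\setminus\Dia(X\setminus U)\big).\]
\end{definition}

\begin{lemma}
$(H,\Box,\Dia)$ is a complete $\mathbf{FSTB}$-lattice.
\end{lemma}

\begin{proof}
The family $H$ is closed under arbitrary unions and intersections, so it is a complete Heyting algebra, with $U\to V=\Int((X\setminus U)\cup V)$. It is closed under $\Box$ by definition, and under $\Dia$ because $\Dia U$ is empty or contains $\one$. For $U,V\in H$, the symmetry of $R$ gives
\[\Dia U\subseteq V\iff U\subseteq\Box V,\qquad\qquad\Dia U\cap V\subseteq\Dia(U\cap\Dia V).\]
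The adjunction on the left yields monotonicity, (K), and (B). Reflexivity yields $U\subseteq\Dia U$, and hence also $\Box U\subseteq\Dia\Box U\subseteq U$, so (T) holds. Finally, with $W=\Dia U\to\Box V$, the inclusion on the right gives
\begin{gather*}
\Dia(U\to V)\cap\Box U\subseteq\Dia\big((U\to V)\cap\Dia\Box U\big)\subseteq\Dia V,\\
\Dia W\cap U\subseteq\Dia(W\cap\Dia U)\subseteq\Dia\Box V\subseteq V.
\end{gather*}
The first line is the first axiom of (FS). The second line says that $\Dia W\subseteq U\to V$, that is, $W\subseteq\Box(U\to V)$, which is the second axiom.
\end{proof}

Define $\nu(a)=[a^+]$. Then $\nu(1)=X$, while for $a\neq1$, Lemma~\ref{Order} gives $\nu(a)=\{c^+\mid0\neq c\leq a\}\subseteq P$. In either case both $\nu(a)$ and its complement belong to $H$, so $\neg\nu(a)=X\setminus\nu(a)$.

\begin{lemma}\label{Compute}
If $U\subseteq X$ has join $s$ in $M$, then $\Dia U=X\setminus[s^\perp]$ and $\Box(X\setminus U)=\nu(\pi(s^\perp))$.
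\end{lemma}

\begin{proof}
For $x\in X$, we have $x\notin\Dia U$ iff $y\leq x^\perp$ for all $y\in U$, iff $s\leq x^\perp$, iff $x\leq s^\perp$. This proves the first equation and shows that $\Box(X\setminus U)=\Int[s^\perp]$. It remains to see that $\Int[m]=\nu(\pi(m))$ for all $m\in M$. If $m=\one$, both sides are $X$. Otherwise $\pi(m)\neq1$, and both sides are $\{c^+\mid0\neq c\leq\pi(m)\}$, by Lemma~\ref{Order}.1.
\end{proof}

We now obtain the second embedding theorem of \citealt[\S\S~4.3, 4.5]{HM2026}.

\begin{theorem}\label{Emb2}
The map $\nu:L\to H$ is an order embedding that preserves all existing meets. Moreover:
\begin{enumerate}
\item $\nu(\neg a)=\Box\neg\nu(a)$;
\item if $a=\bigvee_ia_i$ in $L$, then $\nu(a)=\Box\Dia\bigcup_i\nu(a_i)$; in particular, $\nu(a)=\Box\Dia\nu(a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both $a\mapsto a^+$ and $m\mapsto[m]$ are order embeddings that preserve existing meets. For the rest we apply Lemma~\ref{Compute}, noting that $[m]$ has join $m$. First,
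\[\Box\neg\nu(a)=\Box(X\setminus[a^+])=\nu(\pi(a^-))=\nu(\neg a).\]
Second, $U=\bigcup_i[a_i^+]$ has join $\bigvee_ia_i^+=a^+$, so
\[\Box\Dia U=\Box(X\setminus[a^-])=\nu(\pi(a^+))=\nu(a).\qedhere\]
\end{proof}

\subsection{Translating Fundamental Logic into \textsf{FSTB}}

The Goldblatt translation is given by $\gamma(\top)=\top$, $\gamma(p)=\Box\Dia p$, and
\[\gamma(\phi\wedge\psi)=\gamma(\phi)\wedge\gamma(\psi),\qquad\gamma(\phi\vee\psi)=\Box\Dia(\gamma(\phi)\vee\gamma(\psi)),\qquad\gamma(\neg\phi)=\Box\neg\gamma(\phi).\]
Call a formula $\beta$ \emph{closed} if $\Box\Dia\beta\vdash\beta$. By (B) and monotonicity,
\begin{equation}\label{closed}
\text{if $\beta$ is closed, then }\ \Box\Dia\alpha\vdash\beta\iff\alpha\vdash\beta.
\end{equation}

\begin{lemma}\label{Faith2}
In $\mathsf{FSTB}$, each $\gamma(\phi)$ is closed, and the $\gamma$-translation of each rule of $\mathsf{F}$ holds.
\end{lemma}

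\begin{proof}
Clearly $\top$ is closed. Boxed formulas are closed by (B), and conjunctions of closed formulas are closed by monotonicity. So each $\gamma(\phi)$ is closed. The translated rule for $\vee$ now follows from (\ref{closed}), and the other lattice rules translate to instances of themselves. The translation of (N2) follows from (T). For (N1), suppose $\alpha\vdash\Box\neg\beta$. By (FS) and $\Dia\bot\vdash\bot$,
\[\Dia\beta\ \vdash\ \Dia(\neg\beta\to\bot)\ \vdash\ \Box\neg\beta\to\Dia\bot\ \vdash\ \neg\alpha.\]
Hence $\beta\vdash\Box\Dia\beta\vdash\Box\neg\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Faithfulness follows from Lemma~\ref{Faith2}. For fullness, suppose $\phi\nvdash_{\mathsf{F}}\psi$, and take a refuting valuation $\theta$ in a fundamental lattice $L$. Define a valuation in $H$ by $\theta'(p)=\nu(\theta(p))$. By Theorem~\ref{Emb2} and induction, $\theta'(\gamma(\chi))=\nu(\theta(\chi))$ for every $\chi$. Hence $\theta'$ refutes $\gamma(\phi)\vdash\gamma(\psi)$, and $\gamma(\phi)\nvdash_{\mathsf{FSTB}}\gamma(\psi)$ by soundness.
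\end{proof}

\subsection{First-Order Extension}

Extend $\gamma$ by prefixing $\Box\Dia$ to atomic formulas and setting $\gamma(\forall v\phi)=\forall v\,\gamma(\phi)$ and $\gamma(\exists v\phi)=\Box\Dia\exists v\,\gamma(\phi)$.

\begin{theorem}\label{Q2}
$\phi\vdash_{\mathsf{QF}}\psi$ iff $\gamma(\phi)\vdash_{\mathsf{QFSTB}}\gamma(\psi)$.
\end{theorem}

\begin{proof}
If $\beta$ is closed, then $\Box\Dia\forall v\beta\vdash\beta$ by (\ref{closed}), so $\forall v\beta$ is closed. Thus all translations are still closed. The rules for $\forall$ translate to instances of themselves, and the translated rules for $\exists$ follow from the original ones by (B) and (\ref{closed}). This gives faithfulness. For fullness, compose the predicates of the model from Lemma~\ref{QComp} with $\nu$. By Theorem~\ref{Emb2}, the induction in the proof of Theorem~\ref{T2} extends to the quantifiers.
\end{proof}

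\begin{remark}
Holliday and Massas note that their first-order translations remain full when Barcan axioms, and for $\gamma$ the constant domain axiom, are added to the target. Our proofs show this too. For complete $L$, the operation $\Box$ preserves all meets in both $M$ and $H$. In $H$, moreover, $\Dia$ preserves all joins, and meets and joins are intersections and unions.
\end{remark}

\section{The GMT Translation into \textsf{FN4}}\label{FN4}

The third theorem needs no construction. Its propositional proof in \citealt[\S~5.1]{HM2026} is already short, and we use the same two ideas: boxed formulas behave intuitionistically, and $\Box$ can be read as the identity. Applying these ideas directly to the rules also gives the conditional and first-order versions, and so replaces the proof transformations of their Appendix~A.5.

\subsection{Translating Intuitionistic Logic into \textsf{FN4}}

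Reiterating a formula $\rho$ into a subproof amounts to allowing it as a \emph{side formula}:
\begin{itemize}
\item[(S$\vee$)] if $\rho\wedge\phi\vdash\chi$ and $\rho\wedge\psi\vdash\chi$, then $\rho\wedge(\phi\vee\psi)\vdash\chi$;
\item[(S$\neg$)] if $\rho\wedge\phi\vdash\neg\psi$, then $\rho\wedge\psi\vdash\neg\phi$.
\end{itemize}

\begin{definition}
The $\to$-free intuitionistic logic $\mathsf{IPC}^-$ adds (S$\vee$) and (S$\neg$) to $\mathsf{F}$. The logic $\mathsf{FN4}$ adds to $\mathsf{F}$ the $\mathsf{S4}$ rules, together with (S$\vee$) and (S$\neg$) for side formulas of the form $\Box\alpha$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{T3}]
Erasing all boxes turns each $\mathsf{S4}$ rule into a triviality and each other rule of $\mathsf{FN4}$ into a rule of $\mathsf{IPC}^-$. It also turns $\mu(\phi)$ into $\phi$. This proves fullness.

For faithfulness, Lemma~\ref{Faith1} covers the rules of $\mathsf{F}$. It also shows that $\mu(\rho)$ is interderivable with $\Box\mu(\rho)$, so $\mu(\rho)$ may serve as a side formula in $\mathsf{FN4}$. This gives the translation of (S$\vee$) at once. It gives that of (S$\neg$) after we apply (\ref{open}) to the premise and the conclusion.
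\end{proof}

\subsection{Conditional and First-Order Extensions}

There are two further rules with side formulas:
\begin{itemize}
\item[(S$\to$)] if $\rho\wedge\phi\vdash\psi$, then $\rho\vdash\phi\to\psi$;
\item[(S$\exists$)] if $\rho\wedge\phi\vdash\chi$ and $v$ is free in neither $\rho$ nor $\chi$, then $\rho\wedge\exists v\phi\vdash\chi$.
\end{itemize}
Adding (S$\to$) and $\phi\wedge(\phi\to\psi)\vdash\psi$ to $\mathsf{IPC}^-$ and $\mathsf{FN4}$ gives $\mathsf{IPC}$ and $\mathsf{FC4}$. Adding to these the quantifier rules and (S$\exists$) gives $\mathsf{IQC}$ and $\mathsf{QFC4}$. In the modal logics, side formulas must again be boxed. Let $\mu(\phi\to\psi)=\Box(\mu(\phi)\to\mu(\psi))$.

\begin{theorem}
The translation $\mu$ is full and faithful from $\mathsf{IPC}$ into $\mathsf{FC4}$ and from $\mathsf{IQC}$ into $\mathsf{QFC4}$.
\end{theorem}

\begin{proof}
Fullness follows by erasing boxes, as before.\footnote{This still works if congruence rules for $\to$ are added to the target, as in the system $\mathsf{FC4}^{\cong}$ of \citealt[\S~5.2]{HM2026}, since those rules hold intuitionistically.} For faithfulness, the proof of Theorem~\ref{Q1} shows that all translations are open and that the translated quantifier rules hold. So $\mu(\rho)$ may again serve as a side formula. This gives the translation of (S$\exists$) at once, and that of (S$\to$) by (\ref{open}). The translation of $\phi\wedge(\phi\to\psi)\vdash\psi$ follows from that axiom and $\Box\beta\vdash\beta$.
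\end{proof}

\section{Further Directions}\label{Further}

The three theorems are now proved. Since the double adds no new $\Box$-fixpoints to $L$, it is also suited to the study of extensions of $\mathsf{F}$, and we give one application.

A \emph{superfundamental logic} is a relation $\Lambda$ on $\mathcal{L}$ closed under uniform substitution and the rules of $\mathsf{F}$. Let $\mu^*(\Lambda)$ be the least relation that contains the $\mu$-translations of the members of $\Lambda$ and is closed under uniform substitution and the rules of $\mathsf{OS4}$. Define $\gamma^*(\Lambda)$ likewise from $\gamma$ and $\mathsf{FSTB}$. \citet[\S~6.1]{HM2026} prove the following for canonical $\Lambda$, and their Question~1 asks whether it holds in general.

\begin{theorem}
For every superfundamental logic $\Lambda$, the translations $\mu$ and $\gamma$ are full and faithful from $\Lambda$ into $\mu^*(\Lambda)$ and $\gamma^*(\Lambda)$, respectively.
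\end{theorem}

\begin{proof}
Faithfulness holds by definition. Suppose $\phi\nvdash_\Lambda\psi$. The Lindenbaum algebra $L$ of $\Lambda$ validates $\Lambda$ and refutes $\phi\vdash\psi$, so its double $M$ refutes $\mu(\phi)\vdash\mu(\psi)$. Given any valuation $\theta'$ in $M$, put $\theta(p)=\pi(\theta'(p))$. Then $\theta'(\mu(\chi))=\theta(\chi)^+$ for all $\chi$. Hence $M$ validates $\mu^*(\Lambda)$, and $\mu$ is full.

The same argument works for $\gamma$ once we have a subalgebra of $H$ that contains $\nu[L]$ and on which $\Box$ takes values in $\nu[L]$, for we can then define $\theta$ by $\nu(\theta(p))=\Box\Dia\theta'(p)$. Let $\mathcal{B}$ be the Boolean algebra of subsets of $X$ generated by $P$ and the sets $[m]$. We claim that each member of $\mathcal{B}$ has a join in $M$. It suffices to check this for nonempty sets of the form
\[C=(Q\cap[m])\setminus([m_1]\cup\dots\cup[m_k]),\qquad Q\in\{P,X\setminus P\},\]
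since each member of $\mathcal{B}$ is a finite union of these. If $\one$ is the only upper bound of $C$, it is the join. Otherwise, replacing $m$ by its meet with another upper bound, we may assume $m\neq\one$. We may also assume $m\in Q$. Indeed, if $Q=P$, we can replace $m$ by $\pi(m)^+$; and if $Q=X\setminus P$, then $m\in P$ would give $[m]\subseteq P$ and $C=\varnothing$. Since $C$ is nonempty, $m$ is below no $m_i$. Thus $m$ is the greatest element of $C$, which proves the claim.

Now $H\cap\mathcal{B}$ contains $\nu[L]$. It is a Heyting subalgebra of $H$, since $\Int U$ is always $U$ or $U\cap P$. By the claim and Lemma~\ref{Compute}, it is closed under $\Dia$, and $\Box$ maps it into $\nu[L]$.
\end{proof}

This does not settle the Blok-Esakia-style questions of \citealt[\S~6.2]{HM2026}, which concern greatest modal companions.

\section{Conclusion}\label{Concl}

Both modal translations of fundamental logic rest on the same fact: the two axioms for fundamental negation allow a lattice and its dual to be joined into an ortholattice. The symmetry of $a\leq\neg b$ makes the exchange of the two copies antitone, and $a\wedge\neg a=0$ makes it a complementation. The frame correspondences of Holliday and Massas give further information about the relational semantics, which our argument does not recover, but the translation theorems do not depend on them.

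\appendix
\section{Appendix: Fitch-Style Proofs}\label{App}

We check that our rules define the same logics as the Fitch-style systems of \citealt[\S~2.1 and Appendices A.1--A.4]{HM2026}. There, a proof has one assumption and a finite set of formulas that may be reiterated in it. This set is empty for the main proof. For a subproof, it is drawn from the earlier lines and the reiterable formulas of the parent. The intuitionistic systems allow any formula to be reiterated, $\mathsf{FN4}$ and its extensions allow only boxed formulas, and the other systems allow none. A $\Box$-subproof starts from $\top$, may import $\beta$ for each $\Box\beta$ in a chosen set of earlier lines of its parent, and returns $\Box\chi$ when it ends in $\chi$.

\begin{proposition}
For $\mathsf{F}$, $\mathsf{OS4}$, $\mathsf{IPC}^-$, $\mathsf{FN4}$, and their conditional and first-order extensions above, $\phi\vdash\psi$ iff there is a Fitch-style proof of $\psi$ from $\phi$.
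\end{proposition}

\begin{proof}
From left to right, note that a finished proof of $\beta$ from $\alpha$ can be applied to a line $\alpha$ of any proof or subproof: infer $\alpha\vee\alpha$, and use $\vee$E with two copies of the finished proof.\footnote{This is a variant of the vacuous use of $\exists$E in \citealt[Appendix~A.5.2]{HM2026}. It leaves the variable conditions inside the finished proof undisturbed.} This gives transitivity. Each rule for a connective or quantifier is then obtained by applying its premises in this way and using the corresponding introduction or elimination rule, with the side formula, if any, reiterated into the subproofs. The first three $\mathsf{S4}$ rules each take one $\Box$-subproof, and the last two are Fitch rules. Finally, $\neg\neg\phi\vdash\phi$ follows by RAA from $\neg\phi\vdash\neg\neg\neg\phi$, which follows from (N1).

From right to left, let the \emph{premise} $\delta$ of a proof be the conjunction of its assumption and its reiterable formulas. Let the premise of a $\Box$-subproof be the conjunction of the formulas it may import. Empty conjunctions are $\top$. We show by induction on proofs that $\delta\vdash\chi$ for every line $\chi$ at the top level.

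Each step without a subproof follows from the corresponding rule of ours and the lattice rules. For $\forall$I, the Fitch variable condition ensures that the variable is not free in $\delta$.

For an ordinary subproof from $\alpha$ to $\beta$, let $\rho$ be the conjunction of its reiterable formulas. The inductive hypothesis gives $\delta\vdash\rho$ and $\rho\wedge\alpha\vdash\beta$. (For $\vee$E, take the conjunction over both subproofs.) In systems without reiteration, $\rho$ is $\top$ and can be dropped. In $\mathsf{FN4}$ and its extensions, $\rho$ is a conjunction of boxed formulas, so it is interderivable with $\Box\rho$ and may serve as a side formula. Hence $\vee$E, $\neg$I, $\to$I, and $\exists$E follow from (S$\vee$), (S$\neg$), (S$\to$), and (S$\exists$), or from the rules without side formulas. For $\exists$E, the Fitch variable condition ensures that the variable is free in neither $\rho$ nor $\beta$. For RAA, $\neg\alpha\vdash\neg\beta$ gives $\beta\vdash\neg\neg\alpha\vdash\alpha$.

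For a $\Box$-subproof ending in $\chi$, the inductive hypothesis gives $\bigwedge_i\beta_i\vdash\chi$ and $\delta\vdash\Box\beta_i$ for each $i$. So $\delta\vdash\Box\bigwedge_i\beta_i\vdash\Box\chi$.
\end{proof}

\end{document}
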